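\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\wP{\widehat P}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\tconv{tconv}
\DeclareMathOperator\tcone{tcone}
\DeclareMathOperator\val{val}

\title{Facet complexes of tropical polyhedra beyond the monomial case}
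\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loho and Smith showed that the facet complex of a monomial tropical polyhedron is homotopy equivalent to a sphere. We extend this to all tropical polyhedra by counting each vertex once for each of its extremality types. For the facet complex itself, we prove the sphere property for all pure tropical polyhedra, and for all full-dimensional ones in dimension at most three. It fails in every higher dimension, and up to a fourfold suspension every finite complex occurs as a wedge summand.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of a convex polytope is a sphere, and the incidences between vertices and facets are enough to detect this. For a tropical polyhedron $P$, the corresponding object is the \emph{facet complex} $\cF(P)$. Its faces are the sets of vertices and rays lying on the boundary of a common halfspace containing $P$. Its maximal faces are the facets introduced by Joswig~\cite{Joswig}, and their intersections form the \emph{vertex-facet lattice}.

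Develin and Yu~\cite{DY} put the homology of a sphere on their list of requirements for a tropical face lattice, and exhibited several defects of Joswig's faces. Loho and Smith~\cite[\S6.2]{LS} then proved that $\cF(P)$ is homotopy equivalent to $S^{d-1}$ if $P$ is a \emph{monomial} tropical polyhedron of dimension $d$, that is, a finite union of translated orthants. The only other cases we know of are tropical polygons~\cite{Joswig} and polytopes with vertices in general position, whose lifts all have the same boundary complex~\cite[Prop.~2.3]{DY}. We determine how far the theorem of Loho and Smith extends.

\smallskip

A general tropical polyhedron is an intersection of $d+1$ monomial ones, and it is proposed in~\cite[\S7]{LS} to combine their combinatorics into a `face stack'. We do this by means of the \emph{typed facet complex}, in which a vertex appears once for each of its extremality types. Here the monomial hypothesis can be dropped altogether.

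\begin{theoremnonum}[{Theorem~\ref{thm:typed} and Proposition~\ref{prop:monomial}}]
The typed facet complex of every tropical polyhedron meeting $\RR^d$ is homotopy equivalent to $S^{d-1}$. For monomial tropical polyhedra, it is the facet complex.
\end{theoremnonum}

The facet complex itself is more delicate. Recall that $P$ is \emph{pure} if its finite part is the closure of its interior. Monomial tropical polyhedra are pure, and their homogenisations contain at least $d$ of the $d+1$ tropical unit vectors.

\begin{theoremnonum}[{Theorem~\ref{thm:sphere} and Corollary~\ref{cor:lifts}}]
Let $P$ be a full-dimensional tropical polyhedron of dimension $d$. Then $\cF(P)$ is homotopy equivalent to $S^{d-1}$ under each of the following conditions:
\begin{enumerate}
\item $P$ is pure;
\item the homogenisation of $P$ contains at least $d-1$ tropical unit vectors;
\item $d\le 3$.
\end{enumerate}
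In these cases the facet complex of every lift of $P$ is a deformation retract of $\cF(P)$.
\end{theoremnonum}

No genericity is assumed. The bounds in (2) and (3) are best possible, even simultaneously.

\begin{theoremnonum}[{Synopsis of Section~\ref{sec:counter}}]
For every $d\ge4$ there is a full-dimensional tropical polyhedron with $d-2$ unit vectors in its homogenisation and facet complex homotopy equivalent to $S^{d-1}\vee S^3$. For every finite simplicial complex $L$ and all large $d$, the same holds with $S^{d-1}\vee\Sigma^4L$. These facet complexes also arise from full-dimensional tropical polytopes.
\end{theoremnonum}

The last two theorems rest on a local-to-global principle, proved in Section~\ref{sec:local}. The supporting halfspaces that contain a given face in their boundary need not form a contractible set, so a direct nerve argument as in~\cite{LS} is not available. Their \emph{apices}, however, always form a contractible set. This lets us assemble $\cF(P)$ from small complexes, one for each apex, parametrised by a homotopy sphere.

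As in~\cite{LS}, the topology of a lattice always means that of the order complex of its proper part. We do not address~\cite[Conjecture~4.7]{DY}, which concerns a different notion of face.

\section{Tropical polyhedra and their facet complexes}

\subsection{Halfspaces and facets}

Let $\TT=\RR\cup\{-\infty\}$ with $\oplus=\max$ and $\odot=+$. Let $d\geq1$ and $[d]_0=\{0,\dots,d\}$. For $\rho\subseteq[d]_0$, the vector $e_\rho$ has entries $0$ on $\rho$ and $-\infty$ elsewhere. The $e_i=e_{\{i\}}$ are the \emph{unit vectors}. A \emph{tropical cone} is a set closed under $\oplus$ and under tropical scaling.

A \emph{tropical polyhedron} is a set $P=\tconv(X)\oplus\tcone(W)\subseteq\TT^d$ with $X$ and $W$ finite. Its \emph{homogenisation} $\wP\subseteq\TT^{d+1}$ is the tropical cone generated by the vectors $(0,x)$ and $(-\infty,w)$ for $x\in X$ and $w\in W$. It has a minimal generating set $V$, unique up to scaling~\cite{GK}, which consists of the vertices and rays of $P$. We call the elements of $V$ the \emph{generators}. Any unit vector in $\wP$ is a generator.

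Throughout, we assume that $P$ meets $\RR^d$. Equivalently, each coordinate is finite on some generator. Every finitely generated tropical cone with this property is the homogenisation of its slice $x_0=0$. We say that $P$ is \emph{full-dimensional} if $P\cap\RR^d$ has non-empty interior, and \emph{pure} if $P\cap\RR^d$ is the closure in $\RR^d$ of its interior. It is \emph{monomial} if $W$ is the set of unit vectors of $\TT^d$.

Coefficient vectors are taken up to scaling, so they live in
\[
\Delta=\{a\in\TT^{d+1}\mid \max_i a_i=0\}.
\]
We tacitly rescale any other vector with a finite entry so that it lies in $\Delta$. Write $\ip ax=\max_i(a_i+x_i)$. A generator $v$ is \emph{null} for $a$ if $\ip av=-\infty$. Otherwise it has the \emph{top set}
\[
\tau_a(v)=\{i\in[d]_0\mid a_i+v_i=\ip av\}.
\]
For finite $a$, the top sets form the covector graph of the apex $-a$. If $z\in\RR^{d+1}$, then the largest multiple of $v$ below $z$ agrees with $z$ exactly on $\tau_{-z}(v)$. This gives the usual membership criterion~\cite{DS}: for $U\subseteq V$,
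\begin{equation}\label{eq:member}
z\in\tcone(U)\quad\Longleftrightarrow\quad \bigcup_{v\in U}\tau_{-z}(v)=[d]_0 .
\end{equation}

For $a\in\Delta$ and $J\subseteq[d]_0$, the \emph{halfspace} $(a,J)$ is the inequality
\[
\max_{j\in J}(a_j+x_j)\ \le\ \max_{i\notin J}(a_i+x_i).
\]
It is \emph{valid} if it holds on $\wP$, which means that $J$ contains no top set of $a$. A generator is \emph{tight} for a valid halfspace if it gives equality, which means that it is null or its top set meets $J$.

\begin{definition}
The \emph{facet complex} $\cF(P)$ consists of the sets of generators that are tight for a common valid halfspace.
\end{definition}

For tropical polytopes in $\RR^d$, the maximal faces are the vertex sets of the facets of~\cite[\S3]{Joswig}. For monomial tropical polyhedra we recover the definition of~\cite{LS}; see Proposition~\ref{prop:monomial}. The poset of non-empty intersections of maximal faces is homotopy equivalent to $\cF(P)$ by the nerve theorem~\cite[\S10]{Bjoerner}. Our results therefore apply equally to the vertex-facet lattice.

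\subsection{Topological tools}

Coordinatewise exponentiation identifies $\Delta$ with a $d$-ball. Its boundary $\partial\Delta$ is the union of the faces $\Delta_j=\{a\in\Delta\mid a_j=-\infty\}$. We call a set \emph{tame} if it is compact and semialgebraic in these coordinates. Sets defined by finitely many weak tropical inequalities are tame. A tame set has a finite triangulation compatible with any finitely many tame subsets~\cite[\S9.2]{BCR}. By a \emph{cone in $\Delta$} we mean the intersection of $\Delta$ with a tropical cone.

\begin{lemma}\label{lem:cone}
A non-empty cone in $\Delta$ is contractible.
\end{lemma}
\begin{proof}
It contracts to any of its points $p$ along $(\log(1-t)\odot a)\oplus(\log t\odot p)$, where $0\le t\le1$.
\end{proof}

We use two standard theorems in the following form. The second follows from Smale's theorem, applied to each connected component, together with Whitehead's theorem.

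\begin{lemma}[Nerve theorem {\cite{Bjoerner,BKRR}}]\label{lem:nerve}
Let $(X_i)$ be a finite family of tame sets, all of whose non-empty intersections are contractible. Then $\bigcup X_i$ is homotopy equivalent to the nerve of the family. If $(X_i')$ is another such family with $X_i\subseteq X'_i$ and with the same nerve, then the inclusion $\bigcup X_i\subseteq\bigcup X_i'$ is a homotopy equivalence.
\end{lemma}

\begin{lemma}[Vietoris--Smale theorem {\cite{Smale}}]\label{lem:smale}
A continuous surjection between finite CW complexes, each of whose fibres is homeomorphic to a contractible finite CW complex, is a homotopy equivalence.
\end{lemma}

\section{The typed facet complex}\label{sec:typed}

Fix $j\in[d]_0$. Scale every generator with finite $j$th entry so that this entry is $0$, and let $V_j$ be the set of componentwise minimal vectors so obtained. These are the \emph{extreme points of type $j$}; see~\cite{GK,AK}. They are the vertices of the $j$th monomial tropical polyhedron of~\cite[\S7]{LS}, read in the chart $x_j=0$. For $a\in\Delta$, put
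\begin{equation}\label{eq:f}
f_j(a)=\min_{v\in V_j}\ip av=\min\{\ip av-v_j\mid v\in V,\ v_j\ne-\infty\}.
\end{equation}

Let $c\in\partial\Delta$ and $J(c)=\{j\mid c_j=-\infty\}$. The strongest valid inequality with right-hand side $\ip cx$ and left-hand side supported on $J(c)$ is
\[
\max_{j\in J(c)}(f_j(c)+x_j)\le\ip cx .
\]
We record which extreme points are tight for it, and through which term:
\[
\sigma(c)=\{(v,j)\mid j\in J(c),\ v\in V_j,\ \ip cv=f_j(c)\}.
\]

\begin{definition}
The \emph{typed facet complex} $\cT(P)$ consists of all subsets of the sets $\sigma(c)$ for $c\in\partial\Delta$.
\end{definition}

\begin{theorem}\label{thm:typed}
For every tropical polyhedron $P$ meeting $\RR^d$, the complex $\cT(P)$ is homotopy equivalent to $S^{d-1}$.
\end{theorem}
\begin{proof}
For $v\in V_j$, the set of $c$ with $(v,j)\in\sigma(c)$ is
\[
\cN_{v,j}=\{c\in\Delta_j\mid \ip cv\le\ip cw\text{ for all }w\in V_j\}.
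\]
It is defined by tropical linear inequalities in $c$, so it is a tame cone in $\Delta$. The same is true of every intersection of such sets. As $V_j\neq\emptyset$, the sets $\cN_{v,j}$ with fixed $j$ cover $\Delta_j$. Hence all of them together cover $\partial\Delta$, and the nerve of this cover is $\cT(P)$ by definition. Now apply Lemmas~\ref{lem:cone} and~\ref{lem:nerve}.
\end{proof}

\begin{proposition}\label{prop:monomial}
If $P$ is monomial, then $\cT(P)$, $\cF(P)$ and the facet complex of~\cite{LS} coincide.
\end{proposition}
\begin{proof}
Let $X\subset\TT^d$ be the set of vertices. For $c\in\TT^d$ with a finite entry, let $S(c)$ consist of the vertices minimising $\ip cx$ and the rays $e_i$ with $c_i=-\infty$. We show that each of the three complexes is generated by the sets $S(c)$ and the far face $\{e_1,\dots,e_d\}$.

We have $V_0=X$ and $V_j=\{e_j\}$ for $j\neq0$, so each generator has one type. The set $\sigma(c_0,c)$ equals $S(c)$ if $c_0=-\infty$. Otherwise it lies in the far face, with equality at $e_0$. This deals with $\cT(P)$.

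A valid halfspace $(a,J)$ has $a_j=-\infty$ for $j\in J\setminus\{0\}$, because $e_j\in\wP$. So it has the form $\gamma\odot x_0\le\ip cx$ with $\gamma\in\TT$, or the form $-\infty\le\ip ax$ with $a_0$ finite. Its tight generators lie in $S(c)$ in the first case, and in the far face in the second. Conversely, $S(c)$ is obtained by taking $\gamma=\min_{x\in X}\ip cx$, and the far face by taking $a=e_0$. This deals with $\cF(P)$.

Finally, the facets of~\cite{LS} are the far face, certain sets $S(c)$ with finite minimum (principal facets), and the sets $S(e_i)$ with minimum $-\infty$ (boundary facets). Any $S(c)$ with finite minimum is the incidence set of a valid inequality, and so is a face by~\cite[\S6.1]{LS}. If the minimum is $-\infty$, then $S(c)$ lies in the boundary facet $S(e_i)$ for any $i$ with $c_i$ finite.
\end{proof}

\begin{remark}
By the same argument, the subcomplex of $\cT(P)$ induced on the vertices of type $j$ is the bounded part of the facet complex of the $j$th monomial tropical polyhedron. When $V_j$ comes from a monomial ideal, this subcomplex encodes its Betti numbers~\cite[\S6.2]{LS}. If all exponents are positive, it is the Buchberger complex of Olteanu and Welker, which supports a free resolution~\cite{OW}. Thus $\cT(P)$ joins these $d+1$ complexes into a single homotopy sphere.
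\end{remark}

\begin{example}
Let $d=2$ and $V=\{e_{\{0,1\}},e_{\{0,2\}},e_{\{1,2\}}\}$. Each generator has two types. The complex $\cT(P)$ is a hexagon, and forgetting the types contracts it to the triangle $\cF(P)$.
\end{example}

\section{Local complexes}\label{sec:local}

\subsection{Decomposition by apices}

For $a\in\Delta$, the \emph{local complex} $\cF_a$ consists of the sets of generators that are tight for a common valid halfspace $(a,J)$ with this coefficient vector $a$. For $Z\subseteq\Delta$, put $\cF_Z=\bigcup_{a\in Z}\cF_a$, so that $\cF_\Delta=\cF(P)$.

The next lemma is the key observation. The tie-breaking rule in its proof is the left sum of Loho and Skomra~\cite{LSk}.

\begin{lemma}\label{lem:apices}
For every non-empty $S\subseteq V$, the set $A_S=\{a\in\Delta\mid S\in\cF_a\}$ is a tame cone in $\Delta$.
\end{lemma}
\begin{proof}
For each of the finitely many $J$, validity and tightness are given by weak tropical inequalities in $a$. So $A_S$ is tame. The conditions are invariant under scaling. Let $(a,J)$ and $(a',J')$ be valid and tight on $S$, with $a$ and $a'$ scaled arbitrarily. Put $b=a\oplus a'$ and
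\[
J''=\{i\in J\mid a_i\ge a_i'\}\cup\{i\in J'\mid a_i<a_i'\}.
\]
Generators that are null for $b$ are tight for $(b,J'')$, so let $v$ be any other generator.

Suppose that $\ip av\ge\ip{a'}v$. Then every $i\in\tau_a(v)$ satisfies $a_i\ge a_i'$. Hence $\tau_a(v)\subseteq\tau_b(v)$, and $J''$ agrees with $J$ on $\tau_a(v)$. It follows that $\tau_b(v)\not\subseteq J''$, and that $\tau_b(v)$ meets $J''$ if $v\in S$. If $\ip av<\ip{a'}v$, then every $i\in\tau_{a'}(v)$ satisfies $a_i<a_i'$, and the same argument applies with $(a',J')$. So $(b,J'')$ is valid and tight on $S$.
\end{proof}

Let $B=\bigcup_{v\in V}A_{\{v\}}$ be the set of $a$ for which $\cF_a$ has a vertex. For $Z\subseteq\Delta$, define
\[
E_Z=\{(a,\lambda)\in Z\times|\cF(P)|\ \mid\ \lambda\in|\cF_a|\},\qquad E=E_\Delta .
\]
The projection $\pi\colon E\to B$ is surjective, and its fibres are the local complexes.

\begin{proposition}\label{prop:total}
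If $Z$ is a tame cone in $\Delta$, then $E_Z\simeq\cF_Z$. In particular, $E\simeq\cF(P)$.
\end{proposition}
\begin{proof}
The set $E_Z$ is tame, being the union of the products of $A_S\cap Z$ with the simplex on $S$. Consider its projection onto $|\cF_Z|$. The fibre over a point with support $S$ is $A_S\cap Z$, which is contractible by Lemmas~\ref{lem:apices} and~\ref{lem:cone}. Apply Lemma~\ref{lem:smale}.
\end{proof}

\subsection{The space of apices}

For $a\in\Delta$ and $j\in[d]_0$, put
\[
D_a=\{j\in[d]_0\mid \{j\}\text{ is not a top set of }a\},\qquad C_j=\{a\in\Delta\mid j\in D_a\}.
\]
Thus $a\in C_j$ if and only if $(a,\{j\})$ is valid. The set $C_j$ is a tame cone containing $\Delta_j$; it is the $j$th polar cone of~\cite{AGK}.

The functions~\eqref{eq:f} define a continuous map $f\colon\Delta\to\Delta$. For finite $a$ it is, up to sign, the usual projection onto $\wP$; see~\cite{DS}. Before rescaling, we have $a\le f(a)$ and $\ip{f(a)}v\le\ip av$ for all $v\in V$. So any $b$ with $a\le b\le f(a)$ satisfies $\ip bv=\ip av$ for all $v\in V$. Such a $b$ has the same null generators as $a$, and
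\begin{equation}\label{eq:grow}
\tau_a(v)\subseteq\tau_b(v),\qquad D_a\subseteq D_b,\qquad \cF_a\subseteq\cF_b .
\end{equation}
Moreover, $(b,J)$ is valid whenever $(a,J)$ is.

The first part of the next statement is well known, but it comes at no extra cost.

\begin{proposition}\label{prop:base}
The polyhedron $P$ is full-dimensional if and only if $\bigcap_{j}C_j=\emptyset$. In this case $f$ restricts to a homotopy equivalence $\partial\Delta\to B$. Otherwise $B$ is contractible.
\end{proposition}
\begin{proof}
Let $C=\bigcup_jC_j$. For a proper subset $J$ of $[d]_0$, the cone $\bigcap_{j\in J}C_j$ contains the non-empty face $\bigcap_{j\in J}\Delta_j$. By Lemma~\ref{lem:nerve}, the set $C$ is contractible if $\bigcap_jC_j\neq\emptyset$, and otherwise the inclusion $\partial\Delta\subseteq C$ is a homotopy equivalence.

If $a\in\bigcap_jC_j$, then the maximum $\ip ax$ is attained twice for every finite $x\in\wP$, so $P$ is not full-dimensional. If $\bigcap_jC_j=\emptyset$, then $C$ is not contractible, so there is some $a\in\Delta\setminus C$. This $a$ is finite, and every singleton is one of its top sets. The latter is an open condition, so $-a$ is an interior point of $\wP$ by~\eqref{eq:member}.

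It remains to show that $f$ is a homotopy equivalence from $C$ to $B$. First, $B\subseteq C$. Indeed, if $a$ has a null generator, then $a\in\partial\Delta$. If it has none and $(a,J)$ is valid with a tight generator, then $\emptyset\ne J\subseteq D_a$. Second, $f(C)\subseteq B$. Indeed, if $a\in C_j$, then $(f(a),\{j\})$ is valid, and any generator attaining the minimum in~\eqref{eq:f} is tight for it. Finally, the homotopy $a\oplus(t\odot f(a))$, where $-\infty\le t\le0$, joins the identity to $f$. It preserves both $B$ and $C$ by~\eqref{eq:grow}. So $f\colon C\to B$ is a homotopy inverse of the inclusion.
\end{proof}

We call $a\in B$ \emph{exceptional} if $\cF_a$ is not contractible.

\begin{theorem}\label{thm:local}
Let $P$ be a tropical polyhedron meeting $\RR^d$.
\begin{enumerate}
\item If there are no exceptional points, then $\cF(P)$ is homotopy equivalent to $S^{d-1}$ when $P$ is full-dimensional, and is contractible otherwise.
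\item If $P$ is full-dimensional, then there is a map $s\colon S^{d-1}\to E$ such that $\pi\circ s$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), the map $\pi$ is a homotopy equivalence by Lemma~\ref{lem:smale}. The claim follows from Propositions~\ref{prop:total} and~\ref{prop:base}.

For (2), let $\bar\sigma(c)$ be the non-empty set of generators occurring in $\sigma(c)$, where $c\in\partial\Delta$. The halfspace $(c,J(c))$ is trivially valid. Hence $(f(c),J(c))$ is valid, and it is tight on $\bar\sigma(c)$. Let $E'$ be the set of pairs $(c,\lambda)$ with $c\in\partial\Delta$ and $\lambda$ in the simplex on $\bar\sigma(c)$. It is tame because the sets $\cN_{v,j}$ are. By Lemma~\ref{lem:smale}, the projection $E'\to\partial\Delta$ is a homotopy equivalence. Compose a homotopy inverse with the map $E'\to E$ given by $(c,\lambda)\mapsto(f(c),\lambda)$, and call the result $s$. Then $\pi\circ s$ is homotopic to $f|_{\partial\Delta}$, and Proposition~\ref{prop:base} applies.
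\end{proof}

\section{The sphere property}\label{sec:sphere}

\subsection{Exceptional points}

Let $\cH_a$ be the set of inclusionwise minimal top sets of $a$ among those contained in $D_a$. Its members have at least two elements. A halfspace $(a,J)$ is valid if and only if $J$ is a subset of $D_a$ containing no member of $\cH_a$.

\begin{lemma}\label{lem:exceptional}
Let $a$ be exceptional. Then no generator is null for $a$, the set $\cH_a$ is non-empty, and no index lies in exactly one member of $\cH_a$. In particular, $|D_a|\ge3$. If $|D_a|=3$, then all three $2$-subsets of $D_a$ are top sets, and no top set contains $D_a$.
\end{lemma}
\begin{proof}
A null generator lies in every maximal face of $\cF_a$, and so makes it a cone. If $\cH_a=\emptyset$, then $(a,D_a)$ is valid and $\cF_a$ is a simplex.

Suppose that $h$ is the only member of $\cH_a$ containing the index $i$. If $(a,J)$ is valid and $J\cap h=\emptyset$, then $(a,J\cup\{i\})$ is valid too, since $|h|\ge2$. So every maximal valid $J$ meets $h$. A generator with top set $h$ therefore lies in every maximal face of $\cF_a$, which is again impossible.

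On at most three indices, the only remaining possibility for $\cH_a$ consists of the three $2$-subsets of a $3$-set. In that case, a generator whose top set contains $D_a$ would lie in every maximal face.
\end{proof}

\begin{theorem}\label{thm:sphere}
Let $P\subseteq\TT^d$ be a full-dimensional tropical polyhedron. Then $\cF(P)\simeq S^{d-1}$ under each of the following conditions:
\begin{enumerate}
\item $P$ is pure;
\item $\wP$ contains at least $d-1$ unit vectors;
\item $d\le3$.
\end{enumerate}
\end{theorem}

In the first two cases we show that there are no exceptional points, so that Theorem~\ref{thm:local} applies. The argument for (1) is close to the proof by Allamigeon and Katz that the vertices of a pure tropical polytope have a unique type~\cite[\S3.1]{AK}.

\begin{proof}[Proof of (1) and (2)]
Let $a$ be exceptional. As no generator is null, $\{i\}$ is a top set whenever $e_i\in\wP$. Under (2) this gives $|D_a|\le2$, contradicting Lemma~\ref{lem:exceptional}.

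For (1), we show that the existence of $a$ contradicts purity. The vector $b=f(a)$ is finite, and by~\eqref{eq:f} every index lies in a top set of $b$. Hence $-b\in\wP$. Choose a generator $u$ with $\tau_a(u)\subseteq D_a$. Any $i\in\tau_b(u)\setminus\tau_a(u)$ has $f_i(a)>a_i$. Such an index lies in no top set of $a$, and so belongs to $D_a$. Thus $\tau_b(u)\subseteq D_a\subseteq D_b$, and $\cH_b\ne\emptyset$.

Choose a generator $v$ such that $h=\tau_b(v)$ belongs to $\cH_b$. For small $\varepsilon>0$, the point
\[
x=(-b)\oplus\bigl((\varepsilon-\ip bv)\odot v\bigr)\in\wP
\]
is obtained from $-b$ by adding $\varepsilon$ to the coordinates in $h$. Let $z\in\wP$ satisfy $|z_i-x_i|<\varepsilon/2$ for all $i$. If $\varepsilon$ is small enough, then for every generator $w$, the set $\tau_{-z}(w)$ consists of those $i\in\tau_b(w)$ that minimise $z_i+b_i$. This quantity is greater than $\varepsilon/2$ on $h$ and less than $\varepsilon/2$ elsewhere. So $\tau_{-z}(w)$ meets $h$ only if $\tau_b(w)\subseteq h$, and then $\tau_b(w)=h$ by minimality.

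By~\eqref{eq:member}, every $i\in h$ lies in some $\tau_{-z}(w)$. Therefore $z_i+b_i$ is constant on $h$. Since $|h|\ge2$, a neighbourhood of $x$ in $\wP$ lies in a hyperplane, and $P$ is not pure.
\end{proof}

\begin{remark}
If $a$ is exceptional, then by Lemma~\ref{lem:exceptional} the bipartite incidence graph of $\cH_a$ contains a cycle. The two perfect matchings of this cycle are optimal assignments of a square submatrix of $V$, which is therefore tropically singular. So Theorem~\ref{thm:local} also covers the case of vertices in general position.
\end{remark}

\subsection{Dimension three}

Exceptional points do occur in dimension three. We show that they form half-open segments, which do not affect the homotopy type. This is the one place where the minimality of $V$ is essential.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}(3)]
By Proposition~\ref{prop:base} we have $|D_a|\le d$ for all $a$. So there are no exceptional points for $d\le2$. For $d=3$, every exceptional point has $|D_a|=3$.

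\smallskip
\emph{Claim.} If there are exceptional points with $D_a=\{0,1,2\}$, then they lie in a tame cone $Z\subseteq B\cap C_0\cap C_1\cap C_2$ for which $\cF_Z$ is contractible.
\smallskip

The claim implies the theorem. By symmetry, it yields at most four cones containing all exceptional points, and these are pairwise disjoint because $\bigcap_jC_j=\emptyset$. Let $B'$ be obtained from $B$ by collapsing each of them to a point. By Lemma~\ref{lem:cone} and Proposition~\ref{prop:total}, both $B\to B'$ and $E\to B'$ have contractible fibres. Hence $\cF(P)\simeq E\simeq B'\simeq B\simeq S^2$. We prove the claim in three steps.

\smallskip
\emph{Step 1: the points lie on a line.} Let $a$ and $a'$ be exceptional with $D_a=D_{a'}=\{0,1,2\}$. Every index lies in a top set of each, so both are finite. Scale them so that $a_3=a_3'$, and put $\delta=a'-a$. Suppose that $\delta$ is not constant on $\{0,1,2\}$. After possibly exchanging $a$ and $a'$, the maximum $\delta_i$ of $\delta$ is positive. Choose $j\in\{0,1,2\}$ with $\delta_j<\delta_i$. A generator with top set $\{i,j\}$ for $a$ has top set $\{i\}$ for $a'$, a contradiction. After translating $P$, we may thus assume that all the points in question have the form $a(t)=(0,0,0,t)$ with $t\in\RR$. We also put $a(\infty)=e_3$.

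\smallskip
\emph{Step 2: the segment.} For a generator $v\neq e_3$, let $\mu(v)\subseteq\{0,1,2\}$ be the set of indices attaining $\max(v_0,v_1,v_2)$, and let
\[
\theta(v)=\max(v_0,v_1,v_2)-v_3\in\RR\cup\{\infty\}.
\]
If $e_3$ is a generator, put $\mu(e_3)=\emptyset$ and $\theta(e_3)=-\infty$. For $t\in\RR$, the top set of $v$ for $a(t)$ is $\mu(v)$, $\mu(v)\cup\{3\}$ or $\{3\}$, according as $t<\theta(v)$, $t=\theta(v)$ or $t>\theta(v)$. Define
\[
t_0=\max\{\theta(v)\mid |\mu(v)|=1\},\qquad
t_1=\min_{0\le i<j\le2}\ \max\{\theta(v)\mid\mu(v)=\{i,j\}\}.
\]
The first set is non-empty, as otherwise $(0,0,0,-\infty)$ would lie in every $C_j$. By Lemma~\ref{lem:exceptional}, the other three sets are non-empty, and each of our exceptional points has $t_0\le t<t_1$. In particular, $t_0$ is finite. For all $t\in[t_0,t_1)$, we have $D_{a(t)}=\{0,1,2\}$, and the three $2$-subsets of this set are top sets. Let $Z=\{a(t)\mid t_0\le t\le t_1\}$. This is a tame cone contained in $C_0\cap C_1\cap C_2$.

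We show that no generator $g$ has $\mu(g)=\{0,1,2\}$ and $\theta(g)\ge t_0$. If $\theta(g)\ge t_1$, then by Lemma~\ref{lem:exceptional} no $a(t)$ with $t\in[t_0,t_1)$ would be exceptional. If $t_0\le\theta(g)<t_1$, then $g=-a(\theta(g))$ up to scaling. The sets $\{0,1\}$, $\{0,2\}$ and $\{3\}$ are top sets of $a(\theta(g))$, and they belong to generators other than $g$. By~\eqref{eq:member}, this contradicts the minimality of $V$.

\smallskip
\emph{Step 3: the complex $\cF_Z$.} For $t\in[t_0,t_1]$, let $G_t$ be the union of the three simplices
\[
\{v\in V\mid j\in\mu(v),\ \theta(v)\ge t\},\qquad j=0,1,2.
\]
Any two of them meet by the definition of $t_1$, while by Step~2 the three have no common vertex. Hence the inclusion $G_{t_1}\subseteq G_{t_0}$ is a homotopy equivalence by Lemma~\ref{lem:nerve}.

For $t<t_1$, the maximal valid sets $J$ for $a(t)$ are $\{0\}$, $\{1\}$ and $\{2\}$. So $\cF_{a(t)}=G_t\subseteq G_{t_0}$. The complex $\cF_{a(t_1)}$ contains $G_{t_1}$, and all its vertices satisfy $\theta(v)\ge t_1$. This includes the case $t_1=\infty$, where it is the simplex on the null generators. It follows that $Z\subseteq B$, and that
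\[
\cF_Z=G_{t_0}\cup\cF_{a(t_1)},\qquad G_{t_0}\cap\cF_{a(t_1)}=G_{t_1}.
\]
Thus $\cF_Z\simeq\cF_{a(t_1)}$. At $a(t_1)$, either there is a null generator, or $D_{a(t_1)}=\{0,1,2\}$ and one of its $2$-subsets is not a top set. So $\cF_{a(t_1)}$ is contractible by Lemma~\ref{lem:exceptional}.
\end{proof}

\begin{example}
The `model' of Develin and Yu~\cite[\S4.1]{DY} is a full-dimensional tropical polytope in $\RR^3$ that is not pure. Its facets are $ABCD$, $ABDE$, $ABEF$, $ABCF$ and $CDEF$. The first four form a cone, which meets the last in a $4$-cycle. So the facet complex is homotopy equivalent to $S^2$, as the theorem predicts.
\end{example}

\subsection{Lifts}

Let $\mathbb K$ be the real closed field of Hahn series with real coefficients and real exponents, with its order-preserving valuation $\val\colon\mathbb K_{\ge0}\to\TT$. For each generator $v$, choose $\mathbf v\in\mathbb K_{\ge0}^{d+1}$ with $\val(\mathbf v)=v$. The cone $M$ spanned by these vectors is a \emph{lift} of $P$. Its facet complex $\cF(M)$ consists of the sets $S\subseteq V$ whose lifts lie in a common proper face of $M$. For monomial $P$, the inclusion in the next statement is in~\cite[\S6.1]{LS}.

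\begin{corollary}\label{cor:lifts}
Let $P$ be full-dimensional, and let $M$ be a lift. Then $\cF(M)\subseteq\cF(P)$, and the inclusion has a left homotopy inverse. In the cases of Theorem~\ref{thm:sphere}, $\cF(M)$ is a deformation retract of $\cF(P)$.
\end{corollary}
\begin{proof}
Let $\alpha\ne0$ be a linear form that is non-negative on $M$. It gives the valid halfspace $(\val|\alpha|,\{j\mid\alpha_j<0\})$, which is tight at $v$ whenever $\alpha(\mathbf v)=0$. This proves the inclusion.

Let $o\in\RR^{d+1}$ be an interior point of $\wP$, with a positive lift $\mathbf o$. Every valid halfspace $(a,J)$ is strict at $o$, since otherwise raising the coordinates in $J$ would leave $\wP$. Hence $\alpha(\mathbf o)>0$ for all $\alpha$ as above, and $\mathbf o$ is interior to $M$. Also $o\notin\tcone(S)$ for every $S\in\cF(P)$, because some valid halfspace is an equality on $\tcone(S)$. So $\mathbf o$ is not in the cone spanned by the lifts of $S$.

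By Tarski's transfer principle~\cite[\S5.2]{BCR}, we may replace the vectors $\mathbf v$ and $\mathbf o$ by non-negative real vectors with the same oriented matroid. Scale these to have coordinate sum one. We obtain a $d$-polytope $M'$ with an interior point $o'$, and a map $|\cF(P)|\to M'\setminus\{o'\}$ that is linear on each simplex. It sends $|\cF(M)|$ onto $\partial M'$ with convex fibres. By Lemma~\ref{lem:smale}, the composite
\[
|\cF(M)|\hookrightarrow|\cF(P)|\to M'\setminus\{o'\}\simeq S^{d-1}
\]
is a homotopy equivalence, which gives the left inverse. If $\cF(P)\simeq S^{d-1}$, then both maps have degree $\pm1$. The inclusion is then a homotopy equivalence, and so $\cF(M)$ is a deformation retract.
\end{proof}

\section{Facet complexes that are not spheres}\label{sec:counter}

In this section all generators have the form $e_\rho$. Such a generating set is minimal if and only if no support $\rho$ is a union of smaller supports. For $a\in\Delta$, let $\bar a$ be obtained by replacing all negative entries with $-\infty$. Each generator is either null for $\bar a$ or has the same top set as for $a$. Therefore
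\begin{equation}\label{eq:truncate}
\cF_a\subseteq\cF_{\bar a}.
\end{equation}

\subsection{A universal family}

Let $L$ be a simplicial complex on a finite ground set $Y$, with $\emptyset\in L$ and $Y\notin L$. Elements of $Y$ need not be vertices, so every finite complex has this form for all large $|Y|$. Put $d=|Y|+3$, and identify $[d]_0$ with $\{0,1,2,q\}\sqcup Y$. Let $P_L$ be the tropical polyhedron with the following generators:
\begin{align*}
&e_q\ \text{ and }\ e_y&&\text{for }y\in Y,\\
&h_{ij}=e_{\{i,j,q\}}&&\text{for }0\le i<j\le2,\\
&g=e_{\{0,1,2\}\cup Y},\\
&w_\rho=e_{\{0\}\cup\rho}&&\text{for each minimal non-face $\rho$ of $L$}.
\end{align*}
This set is minimal, and it contains $d-2$ unit vectors.

\begin{theorem}\label{thm:universal}
The polyhedron $P_L$ is full-dimensional, and
\[
\cF(P_L)\simeq S^{d-1}\vee\Sigma^4L .
\]
In particular, for $L=\{\emptyset\}$ we obtain $S^{d-1}\vee S^3$ in every dimension $d\ge4$.
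\end{theorem}
\begin{proof}
Suppose that $a$ has no top set of size one. The unit vectors force $a_q=a_y=-\infty$ for all $y\in Y$. Then any $w_\rho$ forces $a_0=-\infty$, and $h_{01}$ and $h_{02}$ force $a_1=a_2=-\infty$. This is impossible in $\Delta$, so $P_L$ is full-dimensional by Proposition~\ref{prop:base}.

\smallskip
\emph{Step 1: the exceptional points.} Consider the tame cone
\[
Z=\{a\in\Delta\mid a_0=a_1=a_2\ge a_q,\ \ a_0\le\max_{y\in\rho}a_y\text{ for all minimal non-faces }\rho\}.
\]
For $a\in Z$, the halfspace $(a,\{0\})$ is valid and tight at $h_{01}$. So $Z\subseteq B$.

Let $a$ be exceptional. No unit vector is null, so $D_a\subseteq\{0,1,2\}$. By Lemma~\ref{lem:exceptional}, equality holds and the three $2$-subsets are top sets. At most one of them belongs to $g$, and the others belong to the corresponding $h_{ij}$. Hence $a_0=a_1=a_2>a_q$. As $\{0\}$ is not the top set of any $w_\rho$, we conclude that $a\in Z$.

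\smallskip
\emph{Step 2: the complex $\cF_Z$.} The cone $Z$ is closed under $a\mapsto\bar a$. By~\eqref{eq:truncate}, it suffices to consider $a\in Z$ with entries in $\{0,-\infty\}$. Let $N=\{y\in Y\mid a_y=-\infty\}$, and identify $y$ with $e_y$. If $a_0=-\infty$, then $a_q=-\infty$ and $N$ is any proper subset of $Y$. If $a_0=0$, then $N$ is any face of $L$. The maximal faces of $\cF_a$ are as follows.
\begin{itemize}
\item If $a_0=-\infty$, only the null generators are tight. They are $N$, $e_q$, all three $h_{ij}$, and the $w_\rho$ with $\rho\subseteq N$.
\item If $a_0=a_q=0$, then $J=\{0,1,2\}$ is valid. The tight generators are $N$, $g$, all three $h_{ij}$, and all $w_\rho$.
\item If $a_0=0$ and $a_q=-\infty$, then a valid $J$ contains at most one index $k\in\{0,1,2\}$. The tight generators for $k$ are $N$, $g$, $e_q$, the two $h_{ij}$ with $k\in\{i,j\}$, and, if $k=0$, all $w_\rho$.
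\end{itemize}
Each of these faces that contains some $w_\rho$ also contains $h_{01}$. So the link of $w_\rho$ is a cone, and we can delete the vertices $w_\rho$ one at a time without changing the homotopy type.

Let $Q$ be the tetrahedron on $\{e_q,h_{01},h_{02},h_{12}\}$, and let $\partial Y$ be the complex of proper subsets of $Y$. What remains after the deletions is
\[
(\partial Y*Q)\ \cup\ (L*g*\partial Q).
\]
Both parts are cones, and their intersection is $L*\partial Q\cong\Sigma^3L$. Hence $E_Z\simeq\cF_Z\simeq\Sigma^4L$ by Proposition~\ref{prop:total}. In particular, $E_Z$ is simply connected.

\smallskip
\emph{Step 3: the splitting.} By Step~1, the map $E/E_Z\to B/Z$ has contractible fibres. As $Z$ is contractible, we get $E/E_Z\simeq B/Z\simeq B\simeq S^{d-1}$. The map $s$ of Theorem~\ref{thm:local}(2) thus induces a homotopy equivalence $S^{d-1}\to E/E_Z$. So the long exact homology sequence of $(E,E_Z)$ splits. The inclusion and $s$, made based by a homotopy, give a map $E_Z\vee S^{d-1}\to E$ that is an isomorphism on integral homology.

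Since $E_Z$ is simply connected, van Kampen's theorem gives $\pi_1(E)\cong\pi_1(E/E_Z)=0$. So both spaces are simply connected, and the map is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\subsection{Bounded examples}

The infinite entries are only a convenience.

\begin{lemma}\label{lem:bounded}
Suppose that all generators of $P$ have entries in $\{0,-\infty\}$. Replacing $-\infty$ by $-1$ yields the vertices of a tropical polytope $P'\subset\RR^d$ with $\cF(P')=\cF(P)$. If $P$ is full-dimensional, then so is $P'$.
\end{lemma}
\begin{proof}
Write $v'$ for the modification of $v$. For $v=e_\rho$, choose $i\in\rho$ that lies in no smaller support. Then for all other generators $w$, the index $i$ does not attain the maximum of $w'-v'$. So $v'$ is a vertex by~\eqref{eq:member}.

Let $a\in\Delta$ and $T=\{i\mid a_i=0\}$. If $\rho$ meets $T$, then $\tau_a(v')=\rho\cap T=\tau_{\bar a}(v)$. Otherwise $v$ is null for $\bar a$. This shows that $\cF(P')\subseteq\cF(P)$. It also shows that if $a$ has no top set of size one for $P'$, then $\bar a$ has none for $P$. The last assertion now follows from Proposition~\ref{prop:base}.

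Conversely, by~\eqref{eq:truncate}, every face of $\cF(P)$ is tight for a valid halfspace of the form $(e_T,J)$. Some generator is not null for $e_T$, so $T\not\subseteq J$. Consider the halfspace $((e_T)',J')$ with $J'=J\cup([d]_0\setminus T)$. If $\rho$ meets $T$, then $v'$ has the same top set and the same status as $v$. Otherwise $v'$ has top set $T\cup\rho$, which meets $J'$ and is not contained in it, so $v'$ is tight. Hence $\cF(P)\subseteq\cF(P')$.
\end{proof}

\begin{example}
Take $|Y|=1$ and $L=\{\emptyset\}$. Up to translation, we obtain the tropical polytope in $\RR^5/\RR\mathbf 1\cong\RR^4$ whose seven vertices are the columns of
\[
\begin{pmatrix}
0&0&1&1&0&1&1\\
0&0&1&0&1&1&0\\
0&0&0&1&1&1&0\\
1&0&1&1&1&0&0\\
0&1&0&0&0&1&1
\end{pmatrix}.
\]
It is full-dimensional, and its facet complex is homotopy equivalent to $S^3\vee S^3$.
\end{example}

Our last example shows that the sphere property cannot be restored in general by adding faces on the same vertex set. This is why Theorem~\ref{thm:typed} splits the vertices.

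\begin{example}
Let $d=4$, and let $V$ consist of the ten vectors $e_\rho$ with $|\rho|=3$. Its bounded version is one of the tropical hypersimplices of~\cite{Joswig}; it is not full-dimensional. For $|J|=2$, the halfspace $(0,J)$ is valid, and it is tight at all generators but one. So every proper subset of $V$ is a face.

The set $V$ itself is not a face. Indeed, by~\eqref{eq:truncate} it suffices to consider halfspaces $(e_T,J)$. Let $T'$ be a larger one of the sets $T\cap J$ and $T\setminus J$. Then $T'\cup([4]_0\setminus T)$ has at least three elements, so some generator has its top set inside $T'$. This generator does not give equality.

Hence $\cF(P)$ is the boundary of a $9$-simplex. The only simplicial complexes on $V$ containing it are this $8$-sphere and the full simplex, and neither is homotopy equivalent to $S^3$.
\end{example}

\section{Conclusion}

For full-dimensional $P$, Corollary~\ref{cor:lifts} shows that $S^{d-1}$ is always a retract of $\cF(P)$ up to homotopy. Theorem~\ref{thm:universal} shows that, after a shift by four, there is no restriction on the remaining homology. We have not determined what can happen in low degrees.

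\begin{question}
Is the facet complex of a full-dimensional tropical polyhedron of dimension $d\ge4$ always $2$-connected?
\end{question}

The vertices of a pure tropical polytope have a unique type~\cite[\S3.1]{AK}. So in that case $\cT(P)$ is a subcomplex of $\cF(P)$, and we have shown that both are homotopy spheres.

\begin{question}
For which tropical polyhedra do the typed facet complex and the facet complex coincide?
\end{question}

\end{document}
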